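\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{assu}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{propo}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\sk}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title{On the specific relative entropy between martingales with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

N.\ Gantert conjectured that the specific relative entropy of a continuous martingale law is an explicit integral functional of its volatility. We determine the actual asymptotics, almost surely and in mean, for pairs of uniformly elliptic martingales in any dimension with local, stochastic or path-dependent volatility. The answer is a variational formula in which the reference martingale may move unobserved between the sampling times, at the price of a Freidlin--Wentzell action. For Brownian and local volatility references it reduces to the conjectured expression. It can be strictly smaller when the reference volatility is a smooth function of the running maximum, and it often vanishes for stochastic volatility references. Our only regularity hypothesis is a square-Dini condition. This is optimal: for every other modulus of continuity the conjecture fails already against Wiener measure, even among laws of finite specific relative entropy.

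\section{Introduction}

We work on $\mathcal C=C([0,1],\R^d)$ with canonical process $X$ and Wiener measure $\W$. For $n\in\mathbb N$ put $t_k=k/n$ and $\mathcal F^n=\sigma(X_{t_0},\dots,X_{t_n})$. We call the $t_k$ \emph{grid points} and the intervals $[t_k,t_{k+1}]$ \emph{cells}.

\begin{defi}
For probability measures $\Q,\PP$ on $\mathcal C$, let $\mathrm H(\Q|\PP)|_{\mathcal F^n}$ be the relative entropy between their restrictions to $\mathcal F^n$. The lower and upper limits of $\frac1n\mathrm H(\Q|\PP)|_{\mathcal F^n}$ are denoted by $h^\ell(\Q|\PP)$ and $h^u(\Q|\PP)$. When they agree, their value $h(\Q|\PP)$ is the specific relative entropy.
\end{defi}

The relative entropy between centred Gaussian laws on $\R^d$ with covariances $A$ and $B$ is
\[F(A|B)=\tfrac12\{\tr(B^{-1}A)-d-\log\det(B^{-1}A)\}.\]
Let $\Q$ and $\PP$ be the laws of continuous martingales $M$ and $N$ started at zero, with $d\langle M\rangle_t=a_t\,dt$ and $d\langle N\rangle_t=b(t,N)\,dt$. Treating each increment as Gaussian given the earlier samples suggests
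\begin{equation}\label{conj}
h(\Q|\PP)=\E\int_0^1F\big(a_t\,|\,b(t,M)\big)\,dt.
\end{equation}
For $\PP=\W$ this is the conjecture of Gantert \cite{Ga91}, taken up by F\"ollmer \cite{Fo22,Fo22a}. Gantert also conjectured a pathwise version, in which the normalized log-likelihood ratio converges almost surely to the integral in \eqref{conj}.

\begin{rem}$ $
\begin{enumerate}
\item For $\PP=\W$ the inequality ``$\geq$'' in \eqref{conj} is proved in \cite{Ga91,Fo22,Fo22a}. Backhoff and Bellotto \cite{BaBe24} extend it to several dimensions, along dyadic grids, and verify equality for Gaussian and Black--Scholes models.
\item Our starting point is the work of Backhoff-Veraguas and Unterberger \cite{BaUn23}. They prove \eqref{conj} when $M$ and $N$ are time-homogeneous, uniformly elliptic diffusions on the line with $C^2_b$ coefficients. For $\PP=\W$ they also obtain the pathwise version along dyadic grids. Related limits underlie the transport problems in \cite{BCHLV24}. The conjecture is also the subject of the thesis \cite{Ki25}.
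\item The left side of \eqref{conj} can be infinite while the right side is finite, because a marginal of $\Q$ may be singular. This happens for the martingale in \cite{BaBei24}, which ends in a Bernoulli law. We know of no published counterexample in which both sides are finite.
\end{enumerate}
\end{rem}

Fix $\delta\in(0,1)$ and call a symmetric matrix \emph{elliptic} if its eigenvalues lie in $[\delta,1/\delta]$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. In the two assumptions below, $\omega$ is a modulus satisfying the square-Dini condition
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)^2}{r}\,dr<\infty .
\end{equation}
Filtrations satisfy the usual conditions. Matrices carry the Euclidean norm, and $\Var(A|\mathcal G)=\E[\,|A-\E[A|\mathcal G]|^2\,|\,\mathcal G]$.

\begin{assu}\label{aQ}
$\Q$ is the law of a continuous $\R^d$-valued martingale $M$ in a filtration $(\mathcal S_t)$, with $M_0=0$ and $d\langle M\rangle_t=a_t\,dt$. The process $a$ is progressive and elliptic, and
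\[\Var(a_t\,|\,\mathcal S_s)\le\omega(\sqrt{t-s})^2\qquad(s<t).\]
\end{assu}

\begin{assu}\label{aP}
Let $m\ge0$ and $D=d+m$. On a filtered space with probability $\T$, let $Z=(N,Y)$ be a continuous adapted process in $\R^d\times\R^m$ with $Z_0=0$, such that $Z-\int_0^\cdot\mu_t\,dt$ is a martingale and $d\langle Z\rangle_t=b(t,Z)\,dt$. Here $\mu$ is bounded and progressive, and its first $d$ coordinates vanish. The map $b$, from $[0,1]\times C([0,1],\R^D)$ to the elliptic matrices, satisfies
\[|b(t,z)-b(s,z')|\le\omega\big(\sqrt{|t-s|}+\|z_{\cdot\wedge t}-z'_{\cdot\wedge s}\|_\infty\big).\]
$\PP$ is the law of $N$.
\end{assu}

The coordinates $Y$ are unobserved volatility factors, which may be correlated with $N$. We assume neither a Markov property nor uniqueness in law. Every $N$ as in Assumption \ref{aP} satisfies Assumption \ref{aQ}, with a multiple of $\omega$. So do the rough volatility models $a_t=f(t,\int_0^t(t-s)^{H-1/2}dW_s)$, where $H>0$, $W$ is any $(\mathcal S_t)$-Brownian motion, and $f$ is elliptic and uniformly Lipschitz in its second argument.

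Write $\bar A$ for the upper left $d\times d$ block of a $D\times D$ matrix $A$, and identify $\R^d$ with $\R^d\times\{0\}\subset\R^D$. The perturbations that cannot be seen in the samples form the space
\[\mathcal H_n=\{\phi\in H^1([0,1],\R^D):\ \phi_0=0,\text{ and the first $d$ coordinates of $\phi$ vanish at all }t_k\}.\]
Define the random quantities
\[\mathcal J_n(\phi)=\int_0^1\Big\{F\big(a_t\,|\,\bar b(t,M+\phi)\big)+\frac1{2n}\,\dot\phi_t\cdot b(t,M+\phi)^{-1}\dot\phi_t\Big\}dt,\qquad V_n=\inf_{\phi\in\mathcal H_n}\mathcal J_n(\phi).\]
The infimum is taken path by path. Our main result is the following.

\begin{thm}\label{main}
Under Assumptions \ref{aQ} and \ref{aP}, the measures $\Q$ and $\PP$ are equivalent on every $\mathcal F^n$, and as $n\to\infty$ through all integers
\begin{equation}\label{formula}
\frac1n\log\frac{d\Q}{d\PP}\Big|_{\mathcal F^n}(M)-V_n\longrightarrow0\qquad\text{almost surely and in }L^1.
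\end{equation}
In particular $h^\ell(\Q|\PP)=\liminf_n\E[V_n]$ and $h^u(\Q|\PP)=\limsup_n\E[V_n]$.
\end{thm}

When $m=0$, the right side of \eqref{conj} is $\E[\mathcal J_n(0)]$. To see why other $\phi$ matter, note that an excursion of $N$ of order one inside a single cell has probability about $e^{-cn}$. If the coefficient remembers the excursion, the likelihood of the later samples can improve by a factor $e^{c'n}$. Both effects are on the scale of the specific relative entropy. For a coefficient without memory the infimum can be computed.

\begin{cor}\label{markov}
Under Assumptions \ref{aQ} and \ref{aP}, suppose that $b(t,z)=\beta(t,z_t)$. Then, almost surely and in $L^1$,
\[\lim_{n\to\infty}\frac1n\log\frac{d\Q}{d\PP}\Big|_{\mathcal F^n}(M)=\int_0^1\inf_{w\in\R^m}F\big(a_t\,|\,\bar\beta(t,M_t,w)\big)\,dt,\]
and $h(\Q|\PP)$ is the expectation of the right side.
\end{cor}

Taking $m=0$ proves both of Gantert's conjectures for every martingale satisfying Assumption \ref{aQ}, against Wiener measure or any local volatility reference as in Assumption \ref{aP}. For $m\geq1$ the specific relative entropy only sees the range of the reference volatility. It vanishes as soon as $a_t$ stays in that range, whatever the dynamics of the factors. With memory, \eqref{conj} can fail even for smooth coefficients and $m=0$.

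\begin{cor}\label{memory}
Let $d=1$, $m=0$ and $\Q=\W$.
\begin{itemize}
\item[(i)] Let $0<c\le1$ and $b(t,z)=\beta(\max_{s\le t}z_s)$, where $\beta$ is smooth and nonincreasing, $\beta=2$ on $(-\infty,c]$ and $\beta=1$ on $[2c,\infty)$. Then $h(\W|\PP)$ exists and is at most $18c^2$, while the right side of \eqref{conj} is at least $c/16$.
\item[(ii)] If $b(t,z)=3+\tanh(z_{t\wedge1/2})$, then $h^\ell(\W|\PP)<h^u(\W|\PP)$.
\end{itemize}
\end{cor}

By (ii), the dependence of $V_n$ on $n$ in Theorem \ref{main} cannot be removed in general. Our final result shows that \eqref{dini} is the exact threshold, already for the original conjecture.

\begin{propo}\label{sharp}
Let $\omega$ be any modulus violating \eqref{dini}. For each of the statements below there is $a:[0,1]\times\R\to[\frac12,\frac32]$, with $|a(t,x)-a(s,x')|\le\omega(\sqrt{|t-s|}+|x-x'|)$, such that the statement holds for the law $\Q$ of $dM_t=\sqrt{a(t,M_t)}\,dW_t$, $M_0=0$.
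\begin{itemize}
\item[(i)] $\Q$ and $\W$ are singular on every $\mathcal F^n$, so that $h(\Q|\W)=h(\W|\Q)=\infty$.
\item[(ii)] $\displaystyle\E\int_0^1F(a(t,M_t)|1)\,dt<h^\ell(\Q|\W)\le h^u(\Q|\W)<\infty$.
\end{itemize}
\end{propo}

Heat kernel bounds like those used in \cite{BaUn23} are not available under \eqref{dini}. We replace them by a BMO estimate for the logarithm of the one-step density. It comes from forecasting the terminal value by a Gaussian law, a continuous version of the freezing argument of Fournier and Printems \cite{FoPr10}; see also \cite{BaCa17}. We then analyse the unobserved motion by changes of measure in the manner of Freidlin and Wentzell \cite{FrWe}. Square-Dini thresholds are classical for quasiconformal boundary maps and elliptic measure \cite{Ca67,FJK84}. Continuous coefficients with singular transition probabilities were constructed by Fabes and Kenig \cite{FaKe81}. Proposition \ref{sharp}(i) is a version of their result with prescribed modulus, which we prove by the usual singularity test for Riesz products. Unbounded or degenerate volatilities are not treated here.

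\section{Proof of Theorem \ref{main}}

We write $g_A$ for the centred Gaussian density with covariance $A$, and $c,C$ for positive constants which may change from line to line. We use freely that a continuous martingale with bounded volatility has conditionally sub-Gaussian increments and oscillations. The basic estimate concerns a single cell, rescaled to unit length.

\begin{lem}\label{density}
Let $U$ be a continuous $\R^j$-valued martingale in a filtration $(\mathcal G_t)_{t\in[0,1]}$, with $U_0=0$ and $d\langle U\rangle_t=\alpha_t\,dt$. Suppose that $\alpha$ is elliptic and $\Var(\alpha_t|\mathcal G_s)\le\omega(\kappa\sqrt{t-s})^2$ for $s<t$, where $\kappa>0$ and $\omega$ satisfies \eqref{dini}. Then, given $\mathcal G_0$, the variable $U_1$ has an a.e.\ positive density $p$, and
\begin{equation}\label{crude}
\int p^{1+\eta}e^{\eta|y|^2}dy\le K(\kappa),\qquad\int p^{-1}e^{-C_0|y|^2}dy\le K(\kappa).
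\end{equation}
Moreover, if $A=\E[\int_0^1\alpha_t\,dt\,|\,\mathcal G_0]$ and
\[\xi_R(y)=\Big(\Big|\log\frac{p(y)}{g_A(y)}\Big|-C_0|y|^2\mathbf 1_{|y|>R}\Big)^+,\]
then for all $\lambda,R\ge1$
\begin{equation}\label{fine}
\int e^{\lambda\xi_R}\,p\,dy\le1+\theta_{\lambda,R}(\kappa).
\end{equation}
The constants $\eta,C_0>0$ depend only on $j,\delta$. The functions $K$ and $\theta_{\lambda,R}$ are finite and nondecreasing, depend only on $j,\delta,\omega$, and $\theta_{\lambda,R}(0+)=0$.
\end{lem}

\begin{proof}
Throughout $r=1-t$, and $\mathcal G_s=\mathcal G_0$ for $s<0$.

\emph{Step 1: a Gaussian forecast.} Choose a jointly measurable elliptic version of $\alpha_{s,u}=\E[\alpha_u|\mathcal G_s]$ and set
\[\Sigma_t=\frac1r\int_{t-r}^t\int_t^1\alpha_{s,u}\,du\,ds.\]
This process is adapted and Lipschitz, and $\Sigma_0=A$. By Fubini's theorem, for a.e.\ $t$ the forecast error $e_t=\alpha_t+\dot\Sigma_t$ equals
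\[\frac1r\int_{t-r}^t(\alpha_t-\alpha_{s,t})\,ds+\frac1r\int_t^1(\alpha_{t,u}-\alpha_{t-r,u})\,du+\frac1{r^2}\int_{t-r}^t\int_t^1(\alpha_{s,u}-\alpha_{t-r,u})\,du\,ds.\]
Therefore, with $\bar e(r)=3\omega(\kappa\sqrt{2r})$,
\begin{equation}\label{forecast}
\Sigma_t/r\text{ is elliptic},\qquad\E[\,|e_t|^2\,|\,\mathcal G_{t-r}]\le\bar e(r)^2.
\end{equation}
Put $\mathcal D(r_0)^2=\int_0^{r_0}\bar e(r)^2\,dr/r$. By \eqref{dini} this is finite, and $\mathcal D(1)\to0$ as $\kappa\to0$.

For the rest of the proof $\E$ is conditional on $\mathcal G_0$, computed with a regular conditional law of $(U,\Sigma)$. The densities $\rho_t(y)=\E\,g_{\Sigma_t}(y-U_t)$ start at $\rho_0=g_A$ and converge weakly to the law of $U_1$ as $t\to1$. It\^o's formula gives
\[\partial_t\rho_t=\dv J_t,\qquad J_t(y)=\tfrac12\E[e_t\nabla g_{\Sigma_t}(y-U_t)].\]

\emph{Step 2: pointwise bounds.} Fix $y$ and let $z_t=(y-U_t)/\sqrt r$. We compare the two weights
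\[f_-(z)=e^{-|z|^2/2\delta},\qquad f_+(z)=e^{-\sqrt{1+|z|^2}}.\]
For both, $r\frac d{dt}\E f(z_t)=\E\,\mathcal L_tf(z_t)$, where $\mathcal L_tf=\frac12z\cdot\nabla f+\frac12\tr(\alpha_t\nabla^2f)$. With $\nu=j/(2\delta^2)$, ellipticity yields
\[\mathcal L_tf_-\ge-\nu f_-,\qquad\mathcal L_tf_+\le(C-|z|/2)f_+\le-(\nu+1)f_++Cf_-.\]
Thus $r^{-\nu}\E f_-(z_t)$ is nondecreasing in $t$. Also, the ratio $\psi_t=\E f_+(z_t)/\E f_-(z_t)$ satisfies $r\dot\psi_t\le C-\psi_t$, so $\psi_t\le C+r\psi_0$. Hence
\begin{equation}\label{doubling}
\E f_+(z_t)\le C\Lambda\,\E f_-(z_t),\qquad\Lambda=\Lambda(r,y)=1+re^{|y|^2/2\delta}.
\end{equation}
At the point $y-U_t$ we have $g_{\Sigma_t}\ge cr^{-j/2}f_-(z_t)$ and $|\nabla^kg_{\Sigma_t}|\le Cr^{-(j+k)/2}f_+(z_t)$ for $k\le3$. Furthermore, for $s=(t-r)^+$ we have $f_+(z_t)\le Cf_+(z_s)e^{|U_t-U_s|/\sqrt r}$. Conditioning on $\mathcal G_s$ and using \eqref{forecast}, Cauchy--Schwarz and \eqref{doubling}, we find
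\[\E[|e_t|f_+(z_t)]\le C\bar e(r)\,\E f_+(z_s)\le C\Lambda\bar e(r)\,\E f_-(z_s)\le C\Lambda\bar e(r)\,\E f_-(z_t).\]
Altogether, for $k\le2$,
\begin{gather}
|\nabla^k\rho_t|\le C\Lambda r^{-k/2}\rho_t,\qquad|\nabla^kJ_t|\le C\Lambda\bar e(r)r^{-(k+1)/2}\rho_t,\label{der}\\
|\log\rho_t(y)|\le C\big(1+|y|^2+\log(1/r)\big).\label{apriori}
\end{gather}
By continuity in $y$ and Fubini's theorem, almost surely these hold for all $y$ and a.e.\ $t$. The bounds not involving $J$ then hold for all $t<1$.

\emph{Step 3: orthogonality of scales.} Fix a unit cube $\mathsf C$ and $r_0\in(0,1]$, and abbreviate $\mathcal D=\mathcal D(r_0)$. In this step constants may depend on an upper bound for $\Lambda(r_0,\cdot)$ on $\mathsf C$. Let $u_t=\log\rho_t$ and $v_t=J_t/\rho_t$, so that
\[\partial_tu_t=\dv v_t+v_t\cdot\nabla u_t.\]
On $\mathsf C$, for $r\le r_0$, \eqref{der} gives
\[|\nabla^kv_t|\le C\bar e(r)r^{-(k+1)/2}\ \ (k\le2),\qquad|\partial_t\nabla u_t|\le C\bar e(r)r^{-3/2},\qquad|\nabla u_{1-r_0}|\le Cr_0^{-1/2}.\]
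The kernel $(r/s)^{1/2}\mathbf 1_{r\le s}$ is bounded on $L^2(dr/r)$, by Young's inequality. Therefore
\[\int_{1-r_0}^1|v_t\cdot\nabla u_t|\,dt\le C\int_0^{r_0}\bar e(r)\Big\{\Big(\frac r{r_0}\Big)^{1/2}+\int_r^{r_0}\bar e(s)\Big(\frac rs\Big)^{1/2}\frac{ds}s\Big\}\frac{dr}r\le C(\mathcal D+\mathcal D^2).\]

The remaining part of $u_t-u_{1-r_0}$ is $w=\int_{1-t}^{r_0}w_r\,dr/r$, where $w_r=r\dv v_{1-r}$. Let $\mathsf C'\subset\mathsf C$ be a cube of side $\ell$. Since $|\nabla w_r|\le C\bar e(r)r^{-1/2}$, the contribution of $r>\ell^2$ to $w$ oscillates by at most $C\mathcal D$ on $\mathsf C'$. For $r\le s\le\ell^2\wedge r_0$, the divergence theorem gives
\[\frac1{|\mathsf C'|}\Big|\int_{\mathsf C'}w_rw_s\,dy\Big|\le C\bar e(r)r^{1/2}\,\bar e(s)(s^{-1/2}+\ell^{-1})\le C\bar e(r)\bar e(s)(r/s)^{1/2}.\]
So the contribution of $r\le\ell^2$ has mean square at most $C\mathcal D^2$ on $\mathsf C'$. Thus $\|w\|_{\mathrm{BMO}(\mathsf C)}+\|w\|_{L^2(\mathsf C)}\le C\mathcal D$.

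By the John--Nirenberg inequality \cite{JoNi61}, the sum of these two norms controls the Orlicz norm $\|f\|_{\mathsf C}=\inf\{c>0:\int_{\mathsf C}e^{|f|/c}\le2\}$. We conclude that
\begin{equation}\label{orlicz}
\|u_t-u_{1-r_0}\|_{\mathsf C}\le C\big(\mathcal D(r_0)+\mathcal D(r_0)^2\big),\qquad1-r_0\le t<1.
\end{equation}

\emph{Step 4: conclusion.} Letting $r_0\to0$ in \eqref{orlicz} shows that $u_t$ converges in each norm $\|\cdot\|_{\mathsf C}$ to a function $u_1$. Then $\rho_t\to e^{u_1}$ in $L^1_{\rm loc}$, so $p=e^{u_1}$ is the density of $U_1$. The bound \eqref{orlicz} extends to $t=1$, and we use it twice.

First take $r_0=r_1\min_{y\in\mathsf C}e^{-|y|^2/2\delta}$ with $r_1\le1$, so that $\Lambda\le2$. Choose $r_1$, depending on $\lambda$ and $\kappa$ but not on $\mathsf C$, so that the right side of \eqref{orlicz} is at most $1/\lambda$. By \eqref{apriori}, on $\mathsf C$ we get
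\[|\log p|+|\log g_A|\le C'|y|^2+C(r_1)+f,\qquad\text{where }\int_{\mathsf C}e^{\lambda f}\le2,\]
and $C'$ depends only on $j,\delta$. Let $C_0=2C'+1$. Then $\int_{\mathsf C}e^{\lambda\xi_R}$ is bounded uniformly over all unit cubes and bounded $\kappa$. The case $\lambda=2$ also bounds $\int(p^2+p^{-1})e^{-C_0|y|^2}dy$. Interpolating by H\"older's inequality with $\int pe^{c|y|^2}dy\le C$ gives \eqref{crude}.

Second, take $r_0=1$. As $\xi_R\le|u_1-u_0|$, for each fixed cube $\int_{\mathsf C}(e^{\lambda\xi_R}-1)\to0$ as $\kappa\to0$, uniformly in $U$. Summing over cubes, $\int(e^{\lambda\xi_R}-1)e^{-|y|^2}dy$ has a finite bound which tends to zero with $\kappa$, for every $\lambda$. Finally, with $q=1+1/\eta$, H\"older's inequality and \eqref{crude} give
\[\int(e^{\lambda\xi_R}-1)p\,dy\le K(\kappa)^{1/(1+\eta)}\Big(\int(e^{q\lambda\xi_R}-1)e^{-|y|^2}dy\Big)^{1/q}.\]
This proves \eqref{fine}.
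\end{proof}

\begin{rem}\label{flex}
The proof of \eqref{crude} used only the ellipticity of $\alpha$ and an adapted Lipschitz process $\Sigma$ satisfying \eqref{forecast}, with $\bar e$ deterministic. If $\int_0^1\bar e(r)^2dr/r$ is below a threshold depending on $j,\delta$, we may take $r_1=1$ for $\lambda=2$. Then \eqref{crude} holds with $K$ depending only on $j,\delta$.
\end{rem}

For a path $X$ let $y(X)=(\sqrt n(X_{t_{k+1}}-X_{t_k}))_{k<n}$. Conversely, let $x^y$ be the polygonal path starting at $0$ with rescaled increments $y$. Lemma \ref{density} applies to $M$ on each rescaled cell, with $\kappa=n^{-1/2}$. By concavity of $\omega$, for $s<t$ and every $\ell>0$,
\begin{equation}\label{concave}
|b(t,Z)-b(s,Z)|\le\omega(\ell)\Big(1+\frac{\sqrt{t-s}+\sup_{s\le u\le t}|Z_u-Z_s|}{\ell}\Big).
\end{equation}
Taking $\ell=\sqrt{t-s}$ shows that the lemma applies to $N$ too, with a multiple of $\omega$. So $y(M)$ and $y(N)$ have a.e.\ positive densities, which we call $\mathsf q_n$ and $\mathsf p_n$. By Jensen's inequality, the conditional densities of $y_k$ given $y_0,\dots,y_{k-1}$ satisfy \eqref{crude}. Consequently
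\begin{equation}\label{joint}
\int\mathsf q_n^{1+\eta}\le K^n,\qquad\int_\Gamma\mathsf q_n\le K^n|\Gamma|^{\eta/(1+\eta)},\qquad\int\mathsf p_n^{-1}e^{-C_0|y|^2}dy\le K^n,
\end{equation}
for a constant $K\geq1$ and all Borel sets $\Gamma\subset\R^{dn}$.

We need two elementary facts. First, let $\zeta=(\zeta_k)_{k<n}$ be an adapted sequence whose conditional densities $p_k$, given the past of the filtration, are a.e.\ positive. Let $\Pi=\prod_kp_k(\zeta_k)$. Successive integration gives
\begin{equation}\label{unbias}
\E[f(\zeta)/\Pi]=\int f\qquad\text{for measurable }f\ge0.
\end{equation}
Second, let $(\Delta_{n,i})_{i<n}$ be martingale differences whose moments of every order are bounded uniformly in $n,i$. Burkholder's inequality and Borel--Cantelli show that almost surely, for all large $n$,
\begin{equation}\label{lln}
\Big|\sum_{k\le i<l}\Delta_{n,i}\Big|\le n^{0.1}\sqrt{l-k}\qquad(0\le k<l\le n).
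\end{equation}

Fix a large constant $C_1$. Call a sequence $(y_k)_{k<n}$ \emph{regular} if
\[\Big|\sum_{k\le i<l}y_i\Big|^2\le C_1(l-k)\log n\quad(k<l),\qquad\sum_k|y_k|^4\le C_1n.\]
In that case $|x^y_t-x^y_s|^2\le C|t-s|\log n$ for all $s,t$. Let $G_n$ be the set of regular $y\in\R^{dn}$ with $\mathsf q_n(y)\le e^{C_1n}$. We now deal with the numerator of the likelihood ratio.

\begin{lem}\label{numerator}
Almost surely $y(M)\in G_n$ for all large $n$, and
\[-\frac1n\log\mathsf q_n(y(M))\longrightarrow\mathfrak h:=\frac12\int_0^1\log\det(2\pi e\,a_t)\,dt.\]
\end{lem}

\begin{proof}
The first claim follows from sub-Gaussian tails, \eqref{lln}, \eqref{joint} and Borel--Cantelli.

Write $y=y(M)$, $a^k=n\int_{t_k}^{t_{k+1}}a_t\,dt$ and $A_k=\E[a^k|\mathcal S_{t_k}]$. By \eqref{unbias}, $\E[\mathsf q_n(y)/\Pi]=1$, so eventually $\mathsf q_n(y)\le n^2\Pi$. For regular $y$,
\[\log\Pi\le\sum_k\log g_{A_k}(y_k)+\sum_k\xi_{R,k}(y_k)+C_0C_1n/R^2,\]
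where $\xi_{R,k}$ is the function in Lemma \ref{density} for the $k$-th cell. By \eqref{fine}, the exponential of the second sum has mean $e^{o(n)}$, so this sum is almost surely $o(n)$. By \eqref{lln} and Assumption \ref{aQ},
\[\frac1n\sum_ky_k\cdot A_k^{-1}y_k\to d,\qquad\frac1n\sum_k|A_k-a^k|\to0.\]
The step functions with values $a^k$ converge to $a$ in $L^1[0,1]$. Letting $R\to\infty$, we obtain $\liminf-\frac1n\log\mathsf q_n(y)\ge\mathfrak h$.

Conversely, let $t\mapsto A(t)$ be deterministic, continuous and elliptic. The ratio $\prod_kg_{A(t_k)}(y_k)/\mathsf q_n(y)$ has mean one, so it is eventually at most $n^2$. With \eqref{lln} this gives
\[\limsup-\frac1n\log\mathsf q_n(y)\le\mathfrak h+\int_0^1F(a_t|A(t))\,dt.\]
Take the infimum over a countable $L^1$-dense family of such functions $A$.
\end{proof}

For the denominator we discretize the unobserved motion. Fix a large constant $L$, to be specified below, and put $\tau_n=n^{-0.1}$. From now on $n$ is large. A \emph{partition} is a partition of $[0,1]$ into at most $n^{2/3}$ intervals with endpoints in $n^{-2}\mathbb Z$. For a partition $\pi$ let
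\[\mathcal E_\pi(f)=\sum_{[s,s']\in\pi}\frac{|f_{s'}-f_s|^2}{s'-s}.\]
A \emph{skeleton} $\sk=(\pi,\phi)$ consists of a partition $\pi$ and a path $\phi\in\mathcal H_n$ with the following properties:
\begin{itemize}
\item Each interval of $\pi$ has length at most $n^{-1/2}$. It is either a union of cells (\emph{long}) or a proper part of one cell (\emph{short}).
\item On each interval, $\phi$ is affine, has endpoint values in $n^{-2}\mathbb Z^D$, and moves by at most $5\tau_n$. Moreover $\|\dot\phi\|_2^2\le Ln$.
\end{itemize}
There are at most $\exp(Cn^{2/3}\log n)\le\exp(n^{0.7})$ skeletons. All estimates below are uniform over them.

\begin{lem}\label{approx}
Let $f\in C([0,1],\R^D)$ start at $0$, and let its first $d$ coordinates vanish on the grid. Suppose that $f$ oscillates by at most $\tau_n$ on intervals of length $n^{-2}$, and that $\mathcal E_\pi(f)\le Ln/2$ for every partition. Then there is a skeleton $(\pi,\phi)$ with
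\[\|f-\phi\|_\infty\le5\tau_n,\qquad\mathcal E_\pi(f-\phi)\le1.\]
\end{lem}

\begin{proof}
Set $s_0=0$, and let $s_{i+1}$ be the first point of $n^{-2}\mathbb Z$ after $s_i$ with $|f_{s_{i+1}}-f_{s_i}|\ge\tau_n$. If $s_i$ exists and $i+1\le n^{2/3}$, Cauchy--Schwarz gives $i^2\tau_n^2\le Ln$. So the procedure stops after at most $\sqrt L\,n^{0.6}$ steps.

Add to these points the endpoints of the cells containing them, every $\lfloor\sqrt n\rfloor$-th grid point, and $1$. The result is a partition into long and short intervals, on each of which $f$ oscillates by at most $4\tau_n$. Round the values of $f$ at its points to the nearest element of $n^{-2}\mathbb Z^D$ and interpolate linearly. This gives $\phi\in\mathcal H_n$ with $\mathcal E_\pi(f-\phi)\le Cn^{2/3}n^{-2}$, and the other properties follow.
\end{proof}

Given $y\in\R^{dn}$ and a skeleton, freeze the coefficient by setting $B_t=b(s,x^y+\phi)$ for $t\in[s,s')$, $[s,s']\in\pi$. Note that $B_{t_k}$ depends on $y$ only through $y_0,\dots,y_{k-1}$. Define
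\[I(y,\sk)=-\sum_k\log g_{\bar B_{t_k}}(y_k)+\frac12\int_0^1\dot\phi_t\cdot B_t^{-1}\dot\phi_t\,dt,\qquad I_n(y)=\min_\sk I(y,\sk).\]

\begin{lem}\label{value}
If $L$ is large enough, then $\frac1nI_n(y(M))-V_n\to\mathfrak h$ almost surely.
\end{lem}

\begin{proof}
For $y=y(M)$, continuity of $M$ gives $\sup_t|B_t-b(t,M+\phi)|\to0$ uniformly over skeletons. The sequence $B_{t_k}$ consists of at most $n^{2/3}$ constant runs. Apply \eqref{lln} to $\Delta_{n,k}=y_ky_k^\top-a^k$ on each run. By Cauchy--Schwarz,
\[\Big|\sum_k\tr(\bar B_{t_k}^{-1}\Delta_{n,k})\Big|\le Cn^{0.1}(n^{2/3}n)^{1/2}=o(n).\]
Also, $B$ is constant on all but at most $n^{2/3}$ cells. Hence, uniformly over skeletons,
\[\tfrac1nI(y,\sk)=\mathfrak h+\mathcal J_n(\phi)+o(1).\]

It remains to show that skeletons nearly attain $V_n$. Since $\mathcal J_n(0)\le C$ and $F\geq0$, any $f\in\mathcal H_n$ with $\mathcal J_n(f)\le\mathcal J_n(0)$ has $\|\dot f\|_2^2\le Ln/2$, if $L$ is large. Lemma \ref{approx} applies to $f$. For the resulting skeleton, $\sup_t|B_t-b(t,M+f)|\to0$. Jensen's inequality on each interval of $\pi$, together with $\mathcal E_\pi(f-\phi)\le1$, gives $\mathcal J_n(\phi)\le\mathcal J_n(f)+o(1)$.
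\end{proof}

We now pass to the space carrying $Z$, whose filtration we call $(\mathcal G_t)$. There we write $y=y(N)$. For a skeleton $\sk=(\pi,\phi)$ put
\[U=Z-\phi,\qquad\vartheta_t=b(t,Z)^{-1}(\dot\phi_t-\mu_t).\]
Girsanov's theorem provides a measure $\T^\sk\sim\T$, with expectation $\E^\sk$, under which $U$ is a martingale, and
\begin{equation}\label{girsanov}
\log\frac{d\T}{d\T^\sk}=-\int_0^1\vartheta_t\cdot dU_t-\frac12\int_0^1\vartheta_t\cdot b(t,Z)\vartheta_t\,dt.
\end{equation}
Since $\phi\in\mathcal H_n$, the rescaled increments of $U$ have the form $\zeta_k=(y_k,w_k)$, with the \emph{same} $y$.

Let $\kappa_k=n^{-1/2}(1+\|\dot\phi\|_{L^2[t_k,t_{k+1}]})$. Then
\begin{equation}\label{kappa}
\sum_k\kappa_k^2\le2+2L.
\end{equation}
On the $k$-th cell we have $|\phi_t-\phi_s|\le\kappa_k\sqrt{n(t-s)}$. Use \eqref{concave} with $\ell=\kappa_k\sqrt{n(t-s)}$. It shows that Lemma \ref{density} applies on this cell under $\T^\sk$, with parameter $\kappa_k$ and a multiple of $\omega$, both to $U$ and to its first $d$ coordinates. Denote by $p_k$ and $\bar p_k$ the conditional densities of $\zeta_k$ and $y_k$ given $\mathcal G_{t_k}$. Let $\Pi=\prod_kp_k(\zeta_k)$ and $\bar\Pi=\prod_k\bar p_k(y_k)$. The event that $Z$ follows the skeleton is
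\[\Omega_\sk=\{y\in G_n,\ \|U-x^y\|_\infty\le5\tau_n,\ \mathcal E_\pi(U)\le n^{0.9}\}.\]

\begin{lem}\label{tilt}
Given $\eps\in(0,1)$, there are random variables $\Xi_\sk\ge0$ such that $\E^\sk e^{\lambda\Xi_\sk}\le e^{o(n)}$ for every fixed $\lambda$, and on $\Omega_\sk$, for large $n$,
\begin{align}
\Big|\log\frac{d\T}{d\T^\sk}+\frac12\int_0^1\dot\phi_t\cdot B_t^{-1}\dot\phi_t\,dt\Big|&\le\Xi_\sk+\eps n,\label{t1}\\
\Big|\log\bar\Pi-\sum_k\log g_{\bar B_{t_k}}(y_k)\Big|&\le\Xi_\sk+\eps n,\label{t2}\\
\Big|\log\Pi-\sum_k\log g_{B_{t_k}}(\zeta_k)\Big|&\le\Xi_\sk+\eps\Big(n+\sum_k|\zeta_k|^4\Big).\label{t3}
\end{align}
\end{lem}

\begin{proof}
On $\Omega_\sk$ we have $\sup_t|b(t,Z)-B_t|\le\omega(11\tau_n)\to0$. Let $\vartheta^0_t=b(s,Z)^{-1}\dot\phi_t$ for $t\in[s,s')$, $[s,s']\in\pi$, and let $\mathcal R=\int_0^\cdot(\vartheta-\vartheta^0)\cdot dU$. On $\Omega_\sk$ we have the deterministic bounds
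\[\Big|\int_0^1\vartheta^0\cdot dU\Big|\le\delta^{-1}\|\dot\phi\|_2\,\mathcal E_\pi(U)^{1/2}=o(n),\qquad\langle\mathcal R\rangle_1\le C\big(1+n\,\omega(11\tau_n)^2\big)=o(n).\]
By \eqref{girsanov}, the left side of \eqref{t1} is at most $|\mathcal R_1|+o(n)$ there. The stochastic exponentials of $\pm\lambda\mathcal R$ show that $\E^\sk\exp(\lambda|\mathcal R_1|\mathbf 1_{\Omega_\sk})\le e^{o(n)}$.

Let $A_k$ and $\xi_{R,k}$ be associated with $p_k$ by Lemma \ref{density}, and $\bar\xi_{R,k}$ with $\bar p_k$. Define
\[\Xi_\sk=|\mathcal R_1|\mathbf 1_{\Omega_\sk}+\sum_k\xi_{R,k}(\zeta_k)+\sum_k\bar\xi_{R,k}(y_k).\]
By \eqref{kappa}, the $\kappa_k$ are bounded, and only a bounded number of them exceed any given positive level. So $\sum_k\theta_{\lambda,R}(\kappa_k)=o(n)$, and the moment bound follows from \eqref{fine} and H\"older's inequality.

Likewise $|A_k-b(t_k,Z)|\le C\omega(\kappa_k)$ gives $\sum_k|A_k-B_{t_k}|^2=o(n)$ on $\Omega_\sk$. For elliptic matrices, $|\log g_A(\zeta)-\log g_B(\zeta)|\le C|A-B|(1+|\zeta|^2)$. Hence the left side of \eqref{t3} is at most
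\[\Xi_\sk+\big(C_0R^{-2}+o(1)\big)\Big(n+\sum_k|\zeta_k|^4\Big).\]
The same holds for \eqref{t2}, with $\sum_k|y_k|^4\le C_1n$ in place of the last sum. It suffices to choose $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Equivalence on $\mathcal F^n$ has already been shown, and the likelihood ratio is $(\mathsf q_n/\mathsf p_n)(y(M))$. By Lemmas \ref{numerator} and \ref{value}, the almost sure statement will follow from
\begin{equation}\label{goal}
\log\mathsf p_n(y(M))=-I_n(y(M))+o(n)\qquad\text{almost surely}.
\end{equation}
Fix $\eps\in(0,1)$.

\emph{Step 1: the upper bound in \eqref{goal}.} Let $E_0$ be the event that $Z$ oscillates by more than $\tau_n/2$ on some interval of length $n^{-2}$, or that $\mathcal E_\pi(Z)>Ln/4$ for some partition. The first possibility has $\T$-probability at most $Cn^2\exp(-cn^{1.8})$. For the second, $\E_\T\exp(c\mathcal E_\pi(Z))\le C^{n^{2/3}}$, and there are $e^{o(n)}$ partitions. So $\T(E_0)\le e^{-2c_1Ln}$, with $c_1>0$ independent of $L$.

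By \eqref{girsanov}, $\E^\sk(d\T/d\T^\sk)^2\le e^{CLn}$. Cauchy--Schwarz and Lemma \ref{tilt} then show that $\T(\Xi_\sk>\eps n)$ decays faster than any exponential. Thus $E=E_0\cup\bigcup_\sk\{\Xi_\sk>\eps n\}$ satisfies $\T(E)\le2e^{-2c_1Ln}$.

For $y\in G_n$ we have $\mathcal E_\pi(x^y)\le Cn^{2/3}\log n$ for all partitions. On $\{y\in G_n\}\setminus E$ we may therefore apply Lemma \ref{approx} to $f=Z-x^y$, and we find that some $\Omega_\sk$ occurs. By \eqref{t1}, \eqref{t2} and \eqref{unbias}, for every Borel set $\Gamma$,
\[\T\big(\{y\in\Gamma\}\cap\Omega_\sk\setminus E\big)\le\E^\sk\big[\mathbf 1_\Gamma(y)e^{-I(y,\sk)+4\eps n}/\bar\Pi\big]=\int_\Gamma e^{-I(y,\sk)+4\eps n}\,dy.\]
Let $\mathsf p_n^E$ be the density of the measure $\T(E\cap\{y\in\cdot\})$. Summing over skeletons gives
\[\mathsf p_n\le\mathsf p_n^E+e^{-I_n+5\eps n}\qquad\text{a.e.\ on }G_n.\]

The set $\{\mathsf p_n^E>e^{-c_1Ln}\}$ has Lebesgue measure at most $2e^{-c_1Ln}$. By \eqref{joint} its $\mathsf q_n$-measure is summable in $n$ if $L$ is large. Taking $\phi=0$ shows that $I_n\le C_2n$ on $G_n$, with $C_2$ independent of $L$. We now fix $L$ large enough for this summability, for $c_1L\ge C_2$, and for Lemma \ref{value}. The choice does not depend on $\eps$. By Borel--Cantelli, almost surely $\log\mathsf p_n(y(M))\le-I_n(y(M))+6\eps n$ for large $n$.

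\emph{Step 2: the lower bound in \eqref{goal}.} Fix a skeleton. We construct a measure $\B$ under which $y$ has density $\mathsf q_n$ and $Z$ is likely to follow the skeleton. Factor
\[g_{B_{t_k}}(y_k,w_k)=g_{\bar B_{t_k}}(y_k)\,g_{S_k}(w_k-R_ky_k).\]
The Schur complement $S_k$ is elliptic and the regression matrix $R_k$ is bounded. Both are functions of $B_{t_k}$.

To keep the unobserved coordinates of $U$ near zero we use a weak feedback. Let $l=\lceil\log^2n\rceil$ and $w_i^0=0$ for $i<0$. Recursively, let $u_k$ be the projection of $\frac1l\sum_{i=1}^lw^0_{k-i}$ onto the ball of radius $\log n$, and let $w_k^0=w_k+u_k$. Define
\[\frac{d\B}{d\T^\sk}=\frac{\mathsf q_n(y)\prod_kg_{S_k}(w_k^0-R_ky_k)}{\Pi}.\]
(If $m=0$, the variables $w_k$ and the product in the numerator are absent.) By \eqref{unbias}, $\B$ is a probability measure. Under it $y$ has density $\mathsf q_n$, and the vectors $\gamma_k=S_k^{-1/2}(w_k^0-R_ky_k)$ are independent standard Gaussians, independent of $y$. So the event $\Omega^*$ that $(\gamma_k)$ is regular satisfies $\B(\Omega^*|y)\ge3/4$.

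Consider $\Omega^*\cap\{y\in G_n\}$. There $|w_k^0|\le C\sqrt{\log n}$, so the projection is never active. It follows that
\begin{equation}\label{feedback}
\max_k\Big|\sum_{i<k}w_i\Big|\le Cl\sqrt{\log n},\qquad\sum_k|\zeta_k|^4\le Cn,\qquad\sum_k|u_k|^2=o(n).
\end{equation}
Indeed, $\sum_{i<k}w_i$ is a combination of $w^0_{k-l},\dots,w^0_{k-1}$ with coefficients in $[0,1]$. The second bound follows from Jensen's inequality. For the third, regularity gives $|u_k|^2\le C(\log n)/l$ whenever $B_{t_i}$ is constant for $k-l\le i<k$. This fails for at most $ln^{2/3}$ indices $k$, and for these $|u_k|^2\le C\log n$.

Next we control $U$ inside the cells. Under $\B$, the conditional density of $\zeta_k$ given $\mathcal G_{t_k}$ is
\[f_k(y_k,w_k)=\mathsf q_n(y_k|y_0,\dots,y_{k-1})\,g_{S_k}(w_k+u_k-R_ky_k).\]
Its first factor satisfies \eqref{crude} and is sub-Gaussian, and $|u_k|\le\log n$. So for a small constant $\sigma>0$, H\"older's inequality and \eqref{crude} for $p_k$ give
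\[\int f_k^{1+\sigma}p_k^{-\sigma}\le\Big(\int p_k^{-1}e^{-C_0|\zeta|^2}\Big)^{\sigma}\Big(\int f_k\,\big(f_k^2e^{C_0|\zeta|^2}\big)^{\frac\sigma{1-\sigma}}\Big)^{1-\sigma}\le e^{C\log^2n}.\]
Let $\sigma'=\sigma/(1+\sigma)$. A further use of H\"older's inequality shows that for every $\mathcal G_{t_{k+1}}$-measurable $\Psi\ge0$,
\begin{equation}\label{transfer}
\E_\B[\Psi^{\sigma'}|\mathcal G_{t_k}]\le e^{C\log^2n}\,\E^\sk[\Psi|\mathcal G_{t_k}]^{\sigma'}.
\end{equation}
We discard three events, each of $\B$-probability at most $\exp(-cn^{0.8})$.
\begin{itemize}
\item $E_1$: the oscillation of $U$ on some cell exceeds $\tau_n$. Apply \eqref{transfer} to indicators, using that $U$ is a $\T^\sk$-martingale and $n\tau_n^2=n^{0.8}$.
\item $E_2$: the short intervals contribute more than $n^{0.8}$ to $\mathcal E_\pi(U)$. Apply \eqref{transfer} successively on the at most $n^{2/3}$ subdivided cells, with $\Psi$ the exponential of a small multiple of the contribution of the cell. This gives $\B(E_2)\le\exp(Cn^{2/3}\log^2n-cn^{0.8})$.
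\item $E_3=\Omega_\sk\cap\Omega^*\cap\{\Xi_\sk>\eps n\}$. On $\Omega_\sk\cap\Omega^*$ we have $d\B/d\T^\sk\le e^{Cn+\Xi_\sk}$, by \eqref{t3}, \eqref{feedback} and the definition of $G_n$. Lemma \ref{tilt} with large $\lambda$ gives $\B(E_3)\le e^{-n}$.
\end{itemize}

Let $\Omega'=\Omega^*\setminus(E_1\cup E_2\cup E_3)$. On $\Omega'\cap\{y\in G_n\}$, \eqref{feedback} shows that $\|U-x^y\|_\infty\le2\tau_n$, and that the long intervals contribute at most $Cn^{2/3}l^2\log n$ to $\mathcal E_\pi(U)$. So $\Omega_\sk$ occurs, and $\Xi_\sk\le\eps n$. By \eqref{feedback}, replacing $w_k^0$ by $w_k$ changes $\sum_k\log g_{S_k}(w^0_k-R_ky_k)$ by $o(n)$. Thus \eqref{t1} and \eqref{t3} yield
\[\frac{d\T}{d\B}\ge\frac{e^{-I(y,\sk)-C\eps n}}{\mathsf q_n(y)}\qquad\text{on }\Omega'\cap\{y\in G_n\},\]
with $C$ independent of $\eps$. Since $\E_\B[d\T/d\B\,|\,y]=\mathsf p_n(y)/\mathsf q_n(y)$, we obtain
\[\mathsf p_n(y)\ge\B(\Omega'|y)\,e^{-I(y,\sk)-C\eps n}\qquad\text{for a.e.\ }y\in G_n.\]
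By Markov's inequality, $\B(\Omega'|y)\ge1/2$ outside a set of $\mathsf q_n$-measure at most $12\exp(-cn^{0.8})$. A union bound over the $\exp(n^{0.7})$ skeletons and Borel--Cantelli show that almost surely $\log\mathsf p_n(y(M))\ge-I_n(y(M))-C\eps n$ for large $n$. Letting $\eps\to0$ proves \eqref{goal}.

\emph{Step 3: convergence in $L^1$.} The variables $V_n$ are uniformly bounded. For $v>0$ consider the four sets
\[\{\mathsf p_n>e^{nv}\mathsf q_n\},\quad\{\mathsf q_n>e^{nv}\},\quad\{2C_0|y|^2>nv\},\quad\{\mathsf p_n<e^{-nv},\ 2C_0|y|^2\le nv\}.\]
Each has $\mathsf q_n$-measure at most $e^{(C-cv)n}$, by Markov's inequality, sub-Gaussian tails and \eqref{joint}. Outside them $|\frac1n\log(\mathsf q_n/\mathsf p_n)|\le2v$. So the normalized log-likelihood ratios are uniformly integrable, which completes the proof.
\end{proof}

\section{Proof of Corollaries \ref{markov} and \ref{memory}}

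As noted in the proof of Lemma \ref{value}, the infimum defining $V_n$ can be restricted to $\|\dot\phi\|_2^2\le Cn$. Let $\bar\phi$ denote the first $d$ coordinates of such a path, and let $m_k$ be the maximum of $|\bar\phi|$ on the $k$-th cell. Since $\bar\phi$ vanishes on the grid, Cauchy--Schwarz gives
\begin{equation}\label{spikes}
\sum_km_k^2\le C,\qquad\int_0^1|\bar\phi_t|\,dt\le\frac1n\sum_km_k\le Cn^{-1/2}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{markov}]
Call the claimed limit $V$. The function $F$ is Lipschitz on elliptic matrices. Dropping the action and using \eqref{spikes} with the concavity of $\omega$, we get $V_n\ge V-C\omega(Cn^{-1/2})$.

Conversely, test $V_n$ with $\phi=(0,w)$, where $w$ is smooth and $w_0=0$. The action is $O(1/n)$, so
\[\limsup_nV_n\le\int_0^1F\big(a_t\,|\,\bar\beta(t,M_t,w_t)\big)\,dt.\]
By a.e.\ approximation and bounded convergence this extends to all measurable $w$. For $\eps>0$, choose $w_t$ to be the first point in an enumeration of the rational vectors which attains the infimum up to $\eps$. This gives $\limsup_nV_n\le V+\eps$. So $V_n\to V$, and Theorem \ref{main} applies.
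\end{proof}

\begin{proof}[Proof of Corollary \ref{memory}]
Both coefficients satisfy Assumption \ref{aP} with a linear modulus, and the corresponding Lipschitz equations have unique solutions. A symmetric tent $\phi$ of height $u$ on one cell has $\frac1{2n}\int\dot\phi^2=2u^2$.

(i) Use a tent of height $3c$ on the first cell. For large $n$ we then have $b(t,M+\phi)=1$ for all $t\ge1/n$, so $\limsup V_n\le18c^2$. On the other hand, the right side of \eqref{conj} is at least
\[F(1|2)\,\W\Big(\max_{t\le1}X_t\le c\Big)\ge0.096\cdot0.68\,c\ge c/16.\]

To see that $V_n$ converges, take $\phi\in\mathcal H_n$ as in \eqref{spikes} and $n'\ge2n$. Each cell of the $n$-grid contains a cell of the $n'$-grid. Compress the piece of $\phi$ on the former affinely in time onto the latter, and extend by zero. This defines $\phi'\in\mathcal H_{n'}$, and the compression carries the measure $\dot\phi^2dt/n$ to $(\dot\phi')^2dt/n'$.

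Let $o_n$ be the largest oscillation of $M$ on a cell of the $n$-grid. The running maxima of $M+\phi$ and $M+\phi'$ differ by at most $2o_n$ at times which correspond under the compression. At equal times in the $k$-th cell they differ by at most $2o_n+m_k$. Hence
\[\mathcal J_{n'}(\phi')\le\mathcal J_n(\phi)+C(o_n+n^{-1/2}).\]
It follows that $\limsup V_n\le\liminf V_n$. We conclude by bounded convergence and Theorem \ref{main}.

(ii) Let $V=\mathcal J_n(0)$, which does not depend on $n$. For even $n$ every $\phi\in\mathcal H_n$ vanishes at $1/2$, so \eqref{spikes} gives $V_n\to V$. For odd $n$ use a tent of height $-u$ on the middle cell. With $f(x)=F(1|3+\tanh x)$ we obtain
\[\limsup_{n\text{ odd}}\E[V_n]\le\E[V]+\tfrac12\E[f(M_{1/2}-u)-f(M_{1/2})]+u^2.\]
Since $f'$ is positive and bounded, this is less than $\E[V]$ for small $u>0$.
\end{proof}

\section{Proof of Proposition \ref{sharp}}

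Fix a nonzero $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$. Let $\lambda_j=q^j$ for a large integer $q$, and let $\eps_j=c_*\,\omega(1/\lambda_j)$. Since \eqref{dini} fails, $\sum_j\eps_j^2=\infty$. Our coefficients are of the form $1$ plus a sum of \emph{bumps}
\[\psi_{T,j}(t,x)=\eps_j\,\chi\big(\lambda_j^2(T-t)\big)\cos(\lambda_jx)\]
with disjoint supports in time. If $\varrho=\sqrt{|t-s|}+|x-x'|$, concavity of $\omega$ gives
\[|\psi_{T,j}(t,x)-\psi_{T,j}(s,x')|\le C\eps_j\min(1,\lambda_j\varrho)\le Cc_*\omega(\varrho).\]
At most two bumps matter for a given pair of points. So for small $c_*$, each such coefficient $a$ has modulus $\omega$ and values in $[\frac12,\frac32]$. The associated martingale problem is well posed because $a$ is bounded, continuous and positive \cite{StVa}.

Suppose that on $[T_0,T]$ we have $a=1+\sum_{J\le i<J'}\psi_{T,i}$, where $J'\le\infty$ and $T-T_0\ge3\lambda_J^{-2}$. For a finite $J''\le J'$ let
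\[S_t=\sum_{J\le j<J''}\eps_je^{-\lambda_j^2(T-t)/2}\cos(\lambda_jM_t),\qquad v=\sum_{J\le j<J''}\eps_j^2.\]
Note that $S_T$ is a function of $M_T$. Let $(\mathcal S_t)$ be the filtration of $M$.

\begin{lem}\label{test}
If $q$ is large, there are constants $c_0,C>0$ such that $S_T=S_{T_0}+\Delta-\Theta$, where
\[\E[\Delta|\mathcal S_{T_0}]=0,\qquad\E[\Delta^2|\mathcal S_{T_0}]\le Cv,\qquad c_0v\le\Theta\le Cv.\]
If $M$ is replaced by Brownian motion, the same decomposition holds with $\Theta=0$.
\end{lem}

\begin{proof}
Write $r=T-t$. By It\^o's formula, $S_T-S_{T_0}$ is a martingale increment minus $\sum_{i,j}\eps_i\eps_jT_{ij}$, where $J\le i<J'$, $J\le j<J''$ and
\[T_{ij}=\frac12\int_{T_0}^T\lambda_j^2e^{-\lambda_j^2r/2}\chi(\lambda_i^2r)\cos(\lambda_iM_t)\cos(\lambda_jM_t)\,dt.\]
The quadratic variation of the martingale is at most $3\sum_{J\le i,j<J''}\eps_i\eps_j\lambda_i\lambda_j/(\lambda_i^2+\lambda_j^2)\le Cv$. This already proves the Brownian case.

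We have $|T_{ij}|\le Cq^{-2|i-j|}$ with $C$ independent of $q$, and $(\eps_j)$ is nonincreasing. So the terms with $i\ne j$ sum to at most $Cq^{-2}v$ in absolute value.

The drift of $\cos^2(\lambda_jM_t)$ is at least $\lambda_j^2(\frac12-3\cos^2(\lambda_jM_t))$. Given $\mathcal S_{T-3\lambda_j^{-2}}$, its mean is therefore at least $1/7$ for $r\le2\lambda_j^{-2}$. Thus $\E[T_{jj}|\mathcal S_{T-3\lambda_j^{-2}}]\ge2c_0$, with $c_0>0$ independent of $q$. The differences between the $T_{jj}$ and these conditional means are bounded martingale differences, and we absorb their contribution into $\Delta$. Choosing $q$ with $Cq^{-2}\le c_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) Let $a=1+\sum_{j\ge1}\psi_{1,j}$. Apply Lemma \ref{test} on $[0,1]$ with $J''\to\infty$. Then $v\to\infty$ and $S_0$ stays bounded. The probability of $\{S_1\le-c_0v/2\}$ tends to one under $\Q$ and to zero under $\W$. So the two laws of $X_1$ are singular.

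(ii) We put a fixed amount of entropy just before most rational times. Let $0<\eps^2\le\vartheta\le1$ be small, and enumerate the rationals in $(0,1]$. Suppose the $i$-th rational $T$, with denominator $k_T$, lies in none of the zones constructed earlier. Then we call it a \emph{centre} and give it a \emph{zone} $[T-\ell_T,T+\ell_T]$, disjoint from the earlier zones, with $0<\ell_T\le2^{-i-2}/k_T$. We also give it a finite \emph{cluster} $\Psi_T=\sum_{J\le j<J'}\psi_{T,j}$. Here $J$ and then $J'$ are chosen so that
\[\eps_J\le\eps,\qquad3\lambda_J^{-2}\le2^{-i}\ell_T,\qquad\sum_{j\ge J}\eps_je^{-\lambda_j^2\ell_T/2}\le\frac{c_0\vartheta}4,\qquad\vartheta\le\sum_{J\le j<J'}\eps_j^2\le2\vartheta.\]
Let $a=1+\sum_T\Psi_T$. Since $|a-1|\le\eps$,
\begin{equation}\label{small}
\E\int_0^1F(a(t,M_t)|1)\,dt\le C\eps^2.
\end{equation}
By the chain rule, $\mathrm H(\Q|\W)|_{\mathcal F^n}$ is a sum of $n$ nonnegative terms, one for each cell. Each is the mean relative entropy between the conditional laws of the next sample, given the earlier samples.

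\emph{Lower bound.} The zone of a centre $T$ contains at most $2\ell_Tnk_T\le2^{-i-1}n$ grid points other than $T$. So at least $n/2$ of the points $t_1,\dots,t_n$ are centres. All but at most $\log_2n$ of these have $\ell_T\le1/n$.

For such a centre apply Lemma \ref{test} with $T_0=T-\ell_T$ and $J''=J'$. Given the earlier samples, the means of $S_T$ under $\Q$ and $\W$ differ by at least $c_0\vartheta/2$, and its second moments are at most $C\vartheta$. Relative entropy dominates the squared Hellinger distance, so Cauchy--Schwarz gives, for any two laws,
\[\Big(\int S\,d\nu-\int S\,d\nu'\Big)^2\le2\,\mathrm H(\nu|\nu')\int S^2\,d(\nu+\nu').\]
The cell ending at $T$ therefore contributes at least $c\vartheta$, and $h^\ell(\Q|\W)\ge c\vartheta/2$. This exceeds \eqref{small} if $\eps^2/\vartheta$ is small.

\emph{Upper bound.} Consider any cell $[T-1/n,T]$, and write $r=T-t$. If $T$ lies in a zone, let $\Psi$ be the cluster of that zone; otherwise let $\Psi=0$. Put $\tilde a_t=1+\Psi(t,M_t)$, and $\tilde a_t=1$ for $t<0$. We apply Remark \ref{flex}, after rescaling, to the forecast $\Sigma_t=\int_{t-r}^t\tilde a_u\,du$. Its error is
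\[e_t=\big(a(t,M_t)-\tilde a_t\big)+2(\tilde a_t-\tilde a_{t-r}).\]
We bound the scale-invariant quantity $\int\bar e(r)^2dr/r$. As $|e_t|\le5\eps$, the range $r>1/(2n)$ contributes at most $C\eps^2$.

The first term of $e_t$ comes from the other clusters. The one whose centre $T'$ is the $i$-th rational is supported on a time interval of length at most $2^{-i}\ell_{T'}$, at distance at least $\ell_{T'}/2$ from $T$. Together these clusters contribute at most $C\eps^2$.

For the second term, let $\chi_j$ be the time cutoff of the $j$-th bump of $\Psi$. Given $\mathcal S_{t-r}$, the increment of this bump along $M$ over $[t-r,t]$ has $L^2$ norm at most
\[\bar e_j(r)=\eps_j\min\{C\lambda_j\sqrt r,\ \chi_j(T-r)+\chi_j(T-2r)\}.\]
Splitting at $r=\lambda_j^{-2}$ gives $\int\bar e_j(r)^2dr/r\le C\eps_j^2$. For each $r$ at most two of the $\bar e_j(r)$ are nonzero, so the second term contributes at most $C\vartheta$.

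For small $\vartheta$, Remark \ref{flex} thus gives $\int p^{1+\eta}\le K$ for the conditional density $p$ of every rescaled increment, uniformly in $n$. By Jensen's inequality $\int p\log p\le\eta^{-1}\log K$. The second moment of $p$ is at most $3/2$, so each cell contributes a bounded amount of relative entropy. Hence $h^u(\Q|\W)<\infty$.
\end{proof}

\end{document}
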